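\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem*}{Remark}
\newtheorem*{example*}{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Averaging sequences and abelian rank: a counting proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Amenable group, abelian rank, Tempel'man sequence, tempered
sequence, sumset}

\begin{abstract}
Hochman showed that the constant of a Tempel'man sequence in a group of
abelian rank $r$ is at least $2^{r}$, that abelian groups of finite rank
attain this bound, and that in infinite rank only super-exponentially
growing F\o{}lner sequences can be tempered.

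We give a short, self-contained proof of these results. The
Brunn--Minkowski inequality, on which the original proof rests, is
replaced by the fact that the map
$(u,x,\varepsilon)\mapsto(u+x,\,u-x+\varepsilon)$ is injective on
$\Z^{d}\times\Z^{d}\times\{0,1\}^{d}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a countable group. Nonempty finite sets $F_{n}\subseteq G$
form a \emph{F\o{}lner sequence} if
\[
|F_{n}\setminus gF_{n}|=o(|F_{n}|)\qquad\text{for each }g\in G,
\]
and the groups which have such a sequence are the \emph{amenable} ones.
Ergodic averages along a F\o{}lner sequence always converge in the mean,
but they need not converge almost everywhere. Tempel'man \cite{Temp67}
obtained almost everywhere convergence under a doubling hypothesis.

\begin{defn}
A \emph{Tempel'man sequence with constant} $C<\infty$ is an increasing
F\o{}lner sequence all of whose terms satisfy
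$|F_{n}^{-1}F_{n}|\leq C|F_{n}|$.
\end{defn}

Cubes in $\Z^{d}$ are an example, with $C=2^{d}$. Hochman \cite{Hoc07}
proved that no group containing $\Z^{d}$ can do better.

\begin{defn}
The \emph{abelian rank} $r(G)\in\{0,1,\dots,\infty\}$ is the supremum of
those $d$ for which $\Z^{d}$ embeds in $G$.
\end{defn}

\begin{thmA}[Hochman]
The following hold for every countable group $G$.
\begin{enumerate}
\item When $r(G)$ is finite, each Tempel'man sequence in $G$ has constant
at least $2^{r(G)}$, and for abelian $G$ this value is attained.
\item When $r(G)$ is infinite, no sequence in $G$ is Tempel'man.
\end{enumerate}
\end{thmA}

Lindenstrauss \cite{Lin01} proved the pointwise ergodic theorem under a
weaker hypothesis, which can be met in any amenable group.

\begin{defn}
A F\o{}lner sequence is \emph{tempered with constant} $C<\infty$ if
$|\bigcup_{i<n}F_{i}^{-1}F_{n}|\leq C|F_{n}|$ for all $n$.
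\end{defn}

The second theorem of \cite{Hoc07} says that in infinite rank such
sequences are very sparse.

\begin{thmB}[Hochman]
A tempered sequence $\{F_{n}\}$ in a countable group of infinite abelian
rank grows super-exponentially: $|F_{n}|/|F_{n-1}|\to\infty$.
\end{thmB}

The purpose of this note is to prove both theorems by elementary
counting. Their main content is the factor $2^{d}$ in a lower bound for
sumsets in $\Z^{d}$, which in \cite{Hoc07} comes from the
Brunn--Minkowski inequality. Our observation is that such a bound improves
itself. One explicit injection shows that if it holds with a factor $c$,
then after a slight enlargement of the sumset it holds with the factor
$\sqrt{2^{d}c}$. Starting from the trivial value $c=1$, we get as close to
$2^{d}$ as we please. The enlargement is absorbed by the F\o{}lner
property at the very end, so there is also no need to keep track, as
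\cite{Hoc07} does, of the cosets on which a set is almost invariant.

The injection is given in section \ref{sec:lattices}, and it is the new
part of the proof. Theorems A and B are deduced in sections
\ref{sec:rank} and \ref{sec:tempered} by short arguments of a known kind,
which we give in full. The only result we quote is the structure theorem
for finitely generated abelian groups, and it is needed only for the
existence statement in Theorem A.

\section{Sumsets in integer lattices}\label{sec:lattices}

It is known that finite sets $A,B\subseteq\Z^{d}$ satisfy
\begin{equation}\label{eq:known}
|A+B+\{0,1\}^{d}|\geq2^{d}\sqrt{|A||B|}.
\end{equation}
One route to this, used for similar bounds by Green and Tao
\cite[Lemma 2.4]{GT06} and in \cite{Hoc07}, replaces points by unit cubes
and applies the Brunn--Minkowski inequality in $\mathbb{R}^{d}$. The
standard short proof of the latter cuts unions of boxes by hyperplanes in
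matching proportions, and ends with the inequality of arithmetic and
geometric means (see \cite{Gar02}). A second route is by induction on the
dimension, using the one-dimensional Pr\'ekopa--Leindler inequality
\cite{MRSZ,GMRSZ}. Halikias, Klartag and Slomka \cite{HKS} prove related
discrete inequalities by an induction on finite ordered sets, nested in an
induction on the dimension.

We use none of these results. For F\o{}lner sequences any fixed finite set
may take the place of $\{0,1\}^{d}$, and with this freedom no volumes,
slices or orderings are required. Fix $d\geq0$, and for $k=0,1,2,\dots$
put
\[
Q_{k}=\{-k,\dots,k\}^{d},\qquad c_{k}=2^{d(1-2^{-k})}.
\]
Thus $c_{0}=1$, $c_{k+1}^{2}=2^{d}c_{k}$ and $c_{k}\to2^{d}$.

\begin{thm}\label{thm:lattice}
For all $k\geq0$ and all finite $A,B\subseteq\Z^{d}$,
\[
|A+B+Q_{k}|\geq c_{k}\sqrt{|A||B|}.
\]
\end{thm}

\begin{proof}
The case $k=0$ holds because $|A+B|\geq\max\{|A|,|B|\}$ for nonempty
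sets. Assume the statement for $k$, and let $S=A+B+Q_{k+1}$. For
$u\in\Z^{d}$ set
\[
A_{u}=A\cap(u-B),\qquad D_{u}=A_{u}-A_{u}+Q_{k}.
\]
Then $D_{u}=-D_{u}$, and $u+D_{u}\subseteq A+B+Q_{k}$ since
$u-A_{u}\subseteq B$. Hence
\[
(u,x,\varepsilon)\longmapsto(u+x,\;u-x+\varepsilon)\qquad
\bigl(u\in\Z^{d},\ x\in D_{u},\ \varepsilon\in\{0,1\}^{d}\bigr)
\]
takes values in $S\times S$. This map is injective: its two components add
up to $2u+\varepsilon$, which determines $u$ and $\varepsilon$, and then
the first component determines $x$. By the induction hypothesis for the
pair $A_{u},-A_{u}$,
\[
|S|^{2}\geq2^{d}\sum_{u}|D_{u}|\geq2^{d}c_{k}\sum_{u}|A_{u}|
=c_{k+1}^{2}|A||B|,
\]
where the equality holds because $|A_{u}|$ counts the pairs in
$A\times B$ with sum $u$.
\end{proof}

The ingredients of this proof have precedents. The inclusion for
$u+D_{u}$ is of the type used by Katz and Koester \cite{KK10}. Taking two
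copies of an inequality and passing to sums and differences is familiar
from work of Lieb \cite{Lie90} and of Ball (see \cite{BCCT}) on the
Brascamp--Lieb inequality. The closest argument we know is that of
\cite[Section 2]{HKS}, which also sorts pairs by their sum and exchanges
partners between two pairs with the same sum. There each fibre is
estimated by a separate combinatorial induction. Here it is estimated by
the inequality under proof, and the gain comes from the $2^{d}$ parity
classes.

\begin{rem*}
Although we do not need it, theorem \ref{thm:lattice} gives back
\eqref{eq:known}. Let $N\cdot A$ denote the dilate of $A$ by $N$, and
apply the theorem to $N\cdot A+\{0,\dots,N-1\}^{d}$ and
$N\cdot B+\{0,\dots,N-1\}^{d}$. The resulting sumset lies in
$N\cdot(A+B+\{0,1\}^{d})+\{-k,\dots,N-1+k\}^{d}$, so
\[
(N+2k)^{d}\,|A+B+\{0,1\}^{d}|\geq c_{k}N^{d}\sqrt{|A||B|}.
\]
Now let $N\to\infty$ and then $k\to\infty$.
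\end{rem*}

\section{Abelian rank and Tempel'man constants}\label{sec:rank}

Theorem \ref{thm:lattice} passes without loss to any group containing
$\Z^{d}$. The device is to single out the coset in which a set is largest,
as in \cite{Hoc07,GT06}. We use the symmetric form of it given for abelian
groups in \cite{MRSZ,GMRSZ}.

\begin{lem}\label{lem:cosets}
Let $H\cong\Z^{d}$ be a subgroup of $G$, and regard $Q_{k}$ as a subset of
$H$. For all finite $E,F\subseteq G$,
\[
|E^{-1}Q_{k}F|\geq c_{k}\sqrt{|E||F|}.
\]
\end{lem}

\begin{proof}
We may take $E,F$ nonempty. Split them along the right cosets of $H$, as
$E=\bigsqcup_{i}A_{i}s_{i}$ and $F=\bigsqcup_{j}B_{j}t_{j}$ with
$A_{i},B_{j}\subseteq H$. Let $a=\max_{i}|A_{i}|$ and $b=\max_{j}|B_{j}|$,
say $a=|A_{1}|$. The sets $s_{1}^{-1}(A_{1}^{-1}Q_{k}B_{j})t_{j}$ lie in
$E^{-1}Q_{k}F$, and they are disjoint because the cosets $Ht_{j}$ are. So
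theorem \ref{thm:lattice} gives
\[
|E^{-1}Q_{k}F|\geq c_{k}\sum_{j}\sqrt{a|B_{j}|}
\geq c_{k}\sqrt{a/b}\,\sum_{j}|B_{j}|=c_{k}\sqrt{a/b}\,|F|.
\]
The inverse of $E^{-1}Q_{k}F$ is $F^{-1}Q_{k}E$, so likewise
$|E^{-1}Q_{k}F|\geq c_{k}\sqrt{b/a}\,|E|$. Multiply the two inequalities.
\end{proof}

The F\o{}lner property now removes $Q_{k}$. From here on
$2^{\infty}=4^{\infty}=\infty$.

\begin{lem}\label{lem:folner}
If $\{F_{n}\}$ is a F\o{}lner sequence in $G$ and $E_{n}\subseteq G$ are
any nonempty finite sets, then
\[
\liminf_{n\to\infty}\frac{|E_{n}^{-1}F_{n}|}{\sqrt{|E_{n}||F_{n}|}}
\geq2^{r(G)}.
\]
\end{lem}

\begin{proof}
Fix a copy of $\Z^{d}$ in $G$ and an integer $k\geq0$, and let
$F_{n}'=\bigcap_{q\in Q_{k}}q^{-1}F_{n}$. Then
$Q_{k}F_{n}'\subseteq F_{n}$, and $|F_{n}'|/|F_{n}|\to1$ because $Q_{k}$
is finite and $\{F_{n}\}$ is F\o{}lner. By lemma \ref{lem:cosets},
\[
|E_{n}^{-1}F_{n}|\geq|E_{n}^{-1}Q_{k}F_{n}'|
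\geq c_{k}\sqrt{|E_{n}||F_{n}'|},
\]
so the lower limit is at least $c_{k}$. Let $k\to\infty$, and take the
supremum over $d$.
\end{proof}

\begin{proof}[Proof of Theorem A]
If $\{F_{n}\}$ is Tempel'man with constant $C$, then lemma
\ref{lem:folner} with $E_{n}=F_{n}$ gives $C\geq2^{r(G)}$. This proves (2)
and the lower bound in (1).

For the existence statement we follow the construction in \cite{Hoc07},
credited there to B.~Weiss. Let $G=\{g_{1},g_{2},\dots\}$ be abelian of
finite rank, with repetitions allowed in the list, and put $F_{0}=\{0\}$.
Given $F_{n-1}$, identify the subgroup generated by $F_{n-1}$ and
$g_{1},\dots,g_{n}$ with $T\times\Z^{d}$, where $T$ is finite and
$d\leq r(G)$. The boxes $T\times Q_{m}$ increase to this subgroup and form
a F\o{}lner sequence in it. For large $m$, therefore, the set
$F_{n}=T\times Q_{m}$ contains $F_{n-1}$ and satisfies
$|F_{n}\setminus(g_{i}+F_{n})|\leq|F_{n}|/n$ for all $i\leq n$. The
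sequence so defined is increasing and F\o{}lner in $G$, and
\[
|F_{n}-F_{n}|=|T|(4m+1)^{d}\leq2^{d}|T|(2m+1)^{d}\leq2^{r(G)}|F_{n}|.
\qedhere
\]
\end{proof}

\section{Growth rates of tempered sequences}\label{sec:tempered}

Applied to consecutive terms of a sequence, lemma \ref{lem:folner} bounds
the growth rate in every rank. Theorem B is the case $r(G)=\infty$ of the
following statement.

\begin{thm}\label{thm:tempered}
If $\{F_{n}\}$ is a tempered sequence in $G$ with constant $C$, then
\[
\liminf_{n\to\infty}\frac{|F_{n}|}{|F_{n-1}|}\geq\frac{4^{r(G)}}{C^{2}}.
\]
\end{thm}

\begin{proof}
Since $|F_{n-1}^{-1}F_{n}|\leq C|F_{n}|$, we have
\[
C\sqrt{\frac{|F_{n}|}{|F_{n-1}|}}
\geq\frac{|F_{n-1}^{-1}F_{n}|}{\sqrt{|F_{n-1}||F_{n}|}}.
\]
Apply lemma \ref{lem:folner} with $E_{n}=F_{n-1}$ and square.
\end{proof}

In finite rank this shows that a tempered sequence with constant below
$2^{r(G)}$ grows at least exponentially. The threshold cannot be raised.

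\begin{example*}
In $\Z^{d}$, $d\geq1$, the cubes $F_{n}=Q_{n}$ are tempered with constant
$2^{d}$. They grow polynomially and give equality in theorem
\ref{thm:tempered}. Smaller constants do occur once exponential growth is
allowed: $F_{n}=Q_{2^{n}}$ is tempered with constant $(3/2)^{d}$.
\end{example*}

\end{document}
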